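\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\title[Martin boundaries and KMS states]{Martin boundaries and KMS states for right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen and Thomsen attached to a random walk on a group $\Gamma$ a flow on the crossed product $C(\partial_M\Gamma)\rtimes_r\Gamma$ of the Martin boundary. We determine all KMS states of this flow for every finitely supported random walk on every non-abelian right-angled Artin group, and we prove that the action on the Martin boundary is amenable. Both results extend to many other graph products. They follow from a general theorem: when $\Gamma=\Gamma_0*_E(E\times D)$ with $E\neq\Gamma_0$ and $|D|\geq 3$, the whole Martin boundary maps equivariantly to the compactified Bass--Serre tree, however large the edge group $E$ is. The random walk is not assumed to be symmetric or adapted to the structure of the group.
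\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to get control of the entire Martin boundary for a class of groups that are far from hyperbolic, and to use it to find the equilibrium states of the flows that Christensen and Thomsen associated with random walks in \cite{CT}.

Throughout, a random walk $(\Gamma,\mu)$ is given by a finitely supported probability measure $\mu$ whose support generates the group $\Gamma$ as a semigroup. All our walks are transient, so the Green kernel and the Martin kernel
$$
G(z,x)=\sum_{n=0}^\infty \mu^{*n}(z^{-1}x),\qquad K(z,x)=\frac{G(z,x)}{G(e,x)}
$$
are defined. The Martin boundary $\partial_M\Gamma$ is the compact $\Gamma$-space of pointwise limits $K(\cdot,\xi)$ of the functions $K(\cdot,x)$ as $x\to\infty$. The flow of \cite{CT} acts on $C(\partial_M\Gamma)\rtimes_r\Gamma$ by
$$
\alpha^\mu_t(fU_g)=fU_gK(g^{-1},\cdot)^{-it}.
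$$
It is shown in \cite{CT} that there are $\beta$-KMS states with $\beta\notin\{0,1\}$ exactly when the Martin boundary has a spine, meaning a point $\xi$ with $K(\cdot,\xi)\equiv 1$. Two problems were left open: to decide when there is a spine, and to describe the $1$-KMS states. They were solved there for walks with trivial Poisson boundary and for torsion free non-elementary hyperbolic groups. On the other hand, direct products were used to produce walks with many extremal $1$-KMS states.

The difficulty in both problems is that they concern all limits of Martin kernels, not only those met by a typical trajectory. For a general measure on a non-amenable group such information has so far come from negative curvature. The Martin boundary covers the space of ends, \cite{PW1}, and the Floyd boundary, \cite{GGPY}. It has been identified for hyperbolic groups, \cite{A}, and for groups that are hyperbolic relative to virtually abelian subgroups, \cite{D,DGGP}. None of this gives information about a right-angled Artin group with connected defining graph, since its Floyd boundary is trivial. For some of these groups certain points of the Martin boundary have been located, namely the Morse directions, \cite{CDG}, and the generic directions, \cite{LY}. These methods need Morse or contracting geodesics, and there are none in $\mathbb F_2\times\mathbb F_2$. For that group the results that we know of, such as \cite{PW2}, concern measures built from measures on the two factors.

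Our results are as follows. Suppose that
$$
\Gamma=\Gamma_0*_E(E\times D),
$$
where $E$ is an arbitrary proper subgroup of $\Gamma_0$ and $D$ has at least three elements. We show that for every random walk on $\Gamma$ the Martin limit of a sequence $x_n\in\Gamma$ determines, up to a bounded error, its limit in the compactified Bass--Serre tree (Theorem \ref{tree}). In particular there is no spine, and $1$ is the only inverse temperature. A graph product has a splitting of this kind for each vertex that is not adjacent to all the others, and together these splittings give a complete answer. \emph{For every random walk on a non-abelian right-angled Artin group with centre $\mathbb Z^d$, the action on the Martin boundary is amenable, the crossed product is nuclear, the harmonic measure is the only conformal measure, and the $1$-KMS states are parametrized by the probability measures on the torus $\mathbb T^d$.} Thus the KMS state is unique exactly when the centre is trivial, for example for products of non-abelian free groups. Theorems \ref{amenable} and \ref{kms} give these statements for more general graph products.

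The usual tool in this subject, Ancona's inequality, says that the walk conditioned to go from $z$ to $x$ passes close to the points of a geodesic. This is false in a direct product, and we use a different principle. Suppose that two subgroups generate a free product other than the infinite dihedral group. Then the conditioned walk passes directly from the centralizer of the first to the centralizer of the second only a bounded number of times on average, uniformly in $z$ and $x$ (Theorem \ref{passages}). The reason is that non-amenability forces every passage to use up a definite amount of the quadratic variation of eight bounded submartingales. With this bound, all excursions into a given branch of the tree can be moved to another branch at bounded cost. It follows that a branch leading away from $x$ is exponentially unlikely to be explored, and this can be read off from $K(\cdot,x)$.

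In the last section two lamplighter walks show that a hypothesis like ours is needed, and that amenability of the group is neither necessary nor sufficient for the existence of a spine.

\section{Conformal measures and bridges}\label{prelim}

A Borel probability measure $m$ on $\partial_M\Gamma$ is \emph{$K^\beta$-conformal} when
$$
m(g^{-1}B)=\int_B K(g,\xi)^\beta\,\mathrm dm(\xi)
$$
for all $g\in\Gamma$ and all Borel sets $B$. For $\beta=1$ we say $K$-conformal, and for $\beta=0$ the condition means that $m$ is invariant. The \emph{KMS spectrum} is the set of $\beta\in\mathbb R$ for which $\alpha^\mu$ has a $\beta$-KMS state. We need the following facts from Sections 2 and 5 of \cite{CT}.
\begin{itemize}
\item The number $\beta$ is in the KMS spectrum if and only if there is a $K^\beta$-conformal measure.
\item The function $K(\cdot,\xi)$ is harmonic for every $\xi\in\partial_M\Gamma$. Hence every $K$-conformal measure is $\mu$-stationary.
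\item The harmonic measure $\nu$ is $K$-conformal and ergodic. It is concentrated on the minimal harmonic functions, and $(\partial_M\Gamma,\nu)$ is the Poisson boundary.
\item A spine is fixed by $\Gamma$. If there is no spine, the KMS spectrum is $\{1\}$ or $\{0,1\}$.
\end{itemize}

A \emph{path} is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ in $\Gamma$, $n\geq0$, whose weight $\mu(\gamma)=\prod_i\mu(\gamma_{i-1}^{-1}\gamma_i)$ is positive. Then $G(z,x)$ is the total weight of the paths from $z$ to $x$. The \emph{bridge} from $z$ to $x$ is the probability measure $\mathbb P_{z,x}(\gamma)=\mu(\gamma)/G(z,x)$ on these paths.

Let $L\subseteq\Gamma$ be a finite symmetric set. For each $l\in L$ we fix a path $\zeta_l$ from $e$ to $l$, and we let $\kappa=\kappa(L)\in\,]0,1]$ be the least of their weights. Concatenation of paths gives the Harnack inequalities
\begin{equation}\label{harnack}
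\kappa\leq\frac{G(yl,x)}{G(y,x)}\leq\kappa^{-1},\qquad \kappa\leq\frac{G(z,yl)}{G(z,y)}\leq\kappa^{-1}\qquad(l\in L).
\end{equation}
When $\Gamma$ is not amenable the spectral radius of the walk is less than $1$, cf. Section 12 of \cite{W}, and hence
\begin{equation}\label{summable}
\sum_{y\in\Gamma}G(z,y)G(y,x)=\sum_{n=0}^\infty(n+1)\mu^{*n}(z^{-1}x)<\infty .
\end{equation}

In the rest of this section and in the next we fix $z,x\in\Gamma$ and write
$$
f(y)=G(z,y),\qquad u(y)=G(y,x).
$$
Let $S\subseteq\Gamma$. An \emph{$S$-step} is a path of positive length with both endpoints in $S$ and no interior point in $S$. Let $Q_S(y,y')$ be the total weight of the $S$-steps from $y$ to $y'$. The expected number of $S$-steps from $y$ to $y'$ made by the bridge is $f(y)Q_S(y,y')u(y')/G(z,x)$. By considering the first $S$-step of a path starting in $S$, and the last $S$-step of a path ending in $S$, we find that
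\begin{equation}\label{super}
\sum_{y'\in S}Q_S(y,y')u(y')\leq u(y),\qquad \sum_{y\in S}f(y)Q_S(y,y')\leq f(y').
\end{equation}

For $a\in\Gamma$ we measure the effect of \emph{left} multiplication by $a$ with the functions
$$
\varphi_a(y)=\frac{u(y)}{u(y)+u(ay)},\qquad \psi_a(y)=\frac{f(y)}{f(y)+f(ay)} .
$$

\begin{lemma}\label{energy}
For all $a\in\Gamma$ and $S\subseteq\Gamma$,
$$
\sum_{y,y'\in S}f(y)Q_S(y,y')u(y')\,\bigl(\varphi_a(y')-\varphi_a(y)\bigr)^2\leq G(z,x),
$$
and the same holds with $\psi_a$ in place of $\varphi_a$.
\end{lemma}

\begin{proof}
The bridge is the Markov chain which starts at $z$, moves from $y$ to $y'$ with probability $\mu(y^{-1}y')u(y')/u(y)$, and dies with the remaining probability. The function $u(a\,\cdot)=G(\cdot,a^{-1}x)$ is superharmonic. Hence $r_n=u(a\gamma_n)/u(\gamma_n)$, defined to be $0$ after death, is a non-negative supermartingale. The function $r\mapsto(1+r)^{-1}$ is convex and decreasing, so $(1+r_n)^{-1}$ is a submartingale with values in $[0,1]$. It equals $\varphi_a(\gamma_n)$ before death. Sample it at the successive visits to $S$, and at the time of death when there are no more visits. This gives a submartingale $(Z_k)$ in $[0,1]$, and
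$$
\mathbb E(Z_{k+1}-Z_k)^2=\mathbb EZ_{k+1}^2-\mathbb EZ_k^2-2\mathbb E\bigl(Z_k(Z_{k+1}-Z_k)\bigr)\leq\mathbb EZ_{k+1}^2-\mathbb EZ_k^2 .
$$
The sum over $k$ is at most $1$, which proves the first statement. The second is the first applied to the measure $\check\mu(g)=\mu(g^{-1})$ and its bridge from $x$ to $z$.
\end{proof}

\section{Passages between centralizers}\label{pass}

In this section $A$ and $B$ are symmetric subsets of $\Gamma\setminus\{e\}$ with two elements each, and we assume that the group $H$ they generate is the free product $\langle A\rangle*\langle B\rangle$. Both factors have at least three elements, so $\Gamma$ is not amenable. Let $L\subseteq\Gamma$ be finite and symmetric, and let $Y,Y'\subseteq\Gamma$ be sets such that
\begin{equation}\label{central}
y^{-1}Ay\subseteq L\quad\forall y\in Y,\qquad y'^{-1}By'\subseteq L\quad\forall y'\in Y'.
\end{equation}
The typical examples are bounded neighbourhoods of cosets of the centralizers of $A$ and $B$. Define
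$$
\Phi=(\varphi_a,\psi_a)_{a\in A\cup B}:\ \Gamma\to\ ]0,1[^8,
$$
and let $|\cdot|$ be the Euclidean norm on $\mathbb R^8$.

The next lemma is an inequality of Hardy type. Its proof shows that if $\Phi$ varies too little along an $H$-orbit, then $fu$ resembles a character of $H$ on so many words that it cannot be summable. These words are counted by the Golod--Shafarevich argument for words avoiding a sparse family of subwords, cf. \cite{M}.

\begin{lemma}\label{hardy}
Let $y\in Y$ and $y'\in Y'$. For $g\in H$ set $p(g)=f(gy)u(gy')$ and
\begin{align*}
\delta(g)=|\Phi(gy)-\Phi(gy')|&+\sum_{a\in A}|\Phi(gay)-\Phi(gy)|\\
&+\sum_{b\in B}|\Phi(gby')-\Phi(gy')| .
\end{align*}
There is a constant $C_1$, depending only on $\kappa(L)$, such that
$$
p(e)\leq C_1\sum_{g\in H}p(g)\delta(g)^2 .
$$
\end{lemma}

\begin{proof}
Choose $0<\rho\leq\kappa/44$, depending only on $\kappa$, such that
\begin{equation}\label{rho}
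\frac{s^{-1}-1}{t^{-1}-1}\leq\sqrt{1.01}\quad\text{when } s,t\in[\kappa/4,1-\kappa/4]\text{ and }|s-t|\leq11\rho .
\end{equation}
Assume for a contradiction that
\begin{equation}\label{small}
\sum_{g\in H}p(g)\delta(g)^2<\frac{\rho^2\kappa^2}{40}\,p(e).
\end{equation}

By a \emph{word} we mean a finite, possibly empty, string of letters taken alternately from $A$ and $B$. Distinct words represent distinct elements of $H$. A subword is a string of consecutive letters. Call a word $g$ of length $m$ \emph{bad} if $\delta(g)>\rho(9/10)^m$, and \emph{good} if none of its subwords, including itself, is bad. A bad word is \emph{minimal} if none of its proper subwords is bad. By \eqref{small} we have $\delta(e)<\rho$, so the empty word is good.

\emph{Step 1: $p$ is almost multiplicative on good words.} If $a\in A$, then $ay\in yL$, so $\varphi_a(y)$ and $\psi_a(y)$ lie in $[\kappa/2,1-\kappa/2]$ by \eqref{harnack}. The same is true of $\varphi_b(y')$ and $\psi_b(y')$ for $b\in B$. Since $|\Phi(y)-\Phi(y')|\leq\rho$, all eight coordinates of $\Phi(y)$ are within $\rho$ of that interval.

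Let $g$ be good. We can go from $y$ to $gy$, and from $y$ to $gy'$, through the points $hy$ and $hy'$, where $h$ runs through the prefixes of $g$. A letter $a\in A$ is appended by the move $hy\to hay$, a letter $b\in B$ by the move $hy'\to hby'$, and in between we move from $hy$ to $hy'$ or conversely. Each term of each $\delta(h)$ is used at most once. Hence
$$
|\Phi(gy)-\Phi(y)|\leq10\rho,\qquad|\Phi(gy')-\Phi(y)|\leq10\rho .
$$
For any letter $a\in A\cup B$ we have
$$
\frac{p(ag)}{p(g)}=\bigl(\psi_a(gy)^{-1}-1\bigr)\bigl(\varphi_a(gy')^{-1}-1\bigr).
$$
Set $\chi(a)=p(a)/p(e)$. It follows that $\chi(a)\geq\kappa^2/16$ and, by \eqref{rho}, that
\begin{equation}\label{almost}
\frac{\chi(a)}{1.01}\leq\frac{p(ag)}{p(g)}\leq1.01\,\chi(a)\quad\text{for all letters $a$ and good words $g$.}
\end{equation}
For a word $g=a_1\cdots a_m$ put $\chi(g)=\chi(a_1)\cdots\chi(a_m)$. If $g$ is good or minimal bad, all its proper suffixes are good, and \eqref{almost} gives
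\begin{equation}\label{lower}
p(g)\geq1.01^{-m}\chi(g)p(e).
\end{equation}

\emph{Step 2: there are few minimal bad words.} Let $\sigma_m$ be the sum of $\chi(g)$ over the minimal bad words of length $m$. Since $1.01\cdot(10/9)^2<5/4$, it follows from \eqref{small} and \eqref{lower} that
\begin{equation}\label{few}
\sigma_m\leq\frac{\kappa^2}{40}\Bigl(\frac54\Bigr)^m .
\end{equation}
In particular $\sigma_1<\kappa^2/16$, so every letter is a good word. Applying \eqref{almost} to the letter $a^{-1}$ and the word $a$, we get $\chi(a)\chi(a^{-1})\geq1/1.01$. As $A$ is symmetric,
$$
\sum_{a\in A}\chi(a)=\sum_{a\in A}\frac{\chi(a)+\chi(a^{-1})}2\geq\frac2{\sqrt{1.01}}>1.9,
$$
and the same holds for $B$.

\emph{Step 3: there are many good words.} Let $W_0=1$, and for $n\geq1$ let $W_n$ be the sum of $\chi(g)$ over the good words of length $n$ whose first letter is in $A$. Append to such a word one of the two letters that can come next. If the result is not good, its shortest bad suffix is a minimal bad word, and what precedes this suffix is good. Hence
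$$
W_{n+1}\geq1.9\,W_n-\sum_{m=1}^{n+1}\sigma_mW_{n+1-m}\qquad(n\geq0).
$$
If $W_{k+1}\geq\frac32W_k$ for all $k<n$, then by \eqref{few} the last sum is at most
$$
\frac{W_n}{40}\sum_{m=1}^\infty\Bigl(\frac54\Bigr)^m\Bigl(\frac23\Bigr)^{m-1}=\frac3{16}W_n,
$$
and so $W_{n+1}\geq\frac32W_n$. Thus $W_n\geq(3/2)^n$ for all $n$, and \eqref{lower} gives $\sum_{g\in H}p(g)=\infty$. But by the Harnack inequality $p(g)$ is at most a constant, independent of $g$, times $f(gy)u(gy)$. This contradicts \eqref{summable}.
\end{proof}

\begin{thm}\label{passages}
Let $S=HY\cup HY'$. There is a constant $C_0$, depending only on $\mu$ and $L$, such that for all $z,x\in\Gamma$ the expected number of $S$-steps from $Y$ to $Y'$ made by the bridge from $z$ to $x$ is at most $C_0$.
\end{thm}

\begin{proof}
We must bound $\sum_{y\in Y,\,y'\in Y'}f(y)Q_S(y,y')u(y')$ by $C_0G(z,x)$. Apply Lemma \ref{hardy} to each pair $(y,y')$ and substitute $w=gy$, $w'=gy'$. Since $S$ is $H$-invariant, $Q_S(y,y')=Q_S(w,w')$. By \eqref{central} we have $gay\in wL$ for $a\in A$ and $gby'\in w'L$ for $b\in B$. Hence
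$$
\delta(g)^2\leq5\bigl(|\Phi(w)-\Phi(w')|^2+\Delta(w)+\Delta(w')\bigr),
$$
where $\Delta(w)=\sum_{l\in L}|\Phi(wl)-\Phi(w)|^2$.

A given pair $(w,w')$ comes from at most $|L|^4$ triples $(g,y,y')$. Indeed, $gAg^{-1}\subseteq wLw^{-1}$ and $gBg^{-1}\subseteq w'Lw'^{-1}$, and the conjugates of the four letters determine $g$ because $H$ has trivial centre. Using \eqref{super} for the terms with $\Delta$ and Lemma \ref{energy} for the remaining term, we find that the sum in question is at most
$$
5C_1|L|^4\Bigl(8\,G(z,x)+2\sum_{w\in\Gamma}f(w)u(w)\Delta(w)\Bigr).
$$
Finally let $l\in L$ and $\zeta_l=(k_0,\dots,k_r)$. Then
$$
|\Phi(wl)-\Phi(w)|^2\leq r\sum_{i=1}^r|\Phi(wk_i)-\Phi(wk_{i-1})|^2 .
$$
By the Harnack inequality, $f(w)u(w)\leq c\,f(wk_{i-1})\mu(k_{i-1}^{-1}k_i)u(wk_i)$, where $c$ depends only on $\mu$ and $L$. Lemma \ref{energy}, with $\Gamma$ in the role of $S$, now bounds $\sum_wf(w)u(w)\Delta(w)$ by such a constant times $G(z,x)$.
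\end{proof}

\section{Amalgamated free products}\label{amalgam}

In this section $(\Gamma,\mu)$ is a random walk on a group of the form
\begin{equation}\label{split}
\Gamma=\Gamma_0*_E(E\times D),\qquad E\neq\Gamma_0,\quad|D|\geq3 .
\end{equation}
Let $T$ be the Bass--Serre tree, \cite{S}. It is countable, but in general not locally finite. Let $o$ be the vertex with stabilizer $E\times D$ and $\eps_0$ the base edge at $o$, with stabilizer $E$. We call the vertices in $\Gamma o$ \emph{pivots}. Exactly one endpoint of each edge $\eps$ is a pivot. Removing the interior of $\eps$ leaves two subtrees: $T^+_\eps$, which contains this pivot, and $T^-_\eps$.

Since $|D|\geq3$, we can fix a symmetric subset $A\subseteq D\setminus\{e\}$ with two elements. For $\eps=g\eps_0$ put $D_\eps=gDg^{-1}$ and $A_\eps=gAg^{-1}$. This is well defined because $E$ commutes with $D$. The group $D_\eps$ fixes the pivot of $\eps$ and permutes the edges at this pivot freely. Thus
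\begin{equation}\label{pingpong}
t(\eps\cup T^-_\eps)\subseteq T^+_\eps\qquad\forall t\in D_\eps\setminus\{e\}.
\end{equation}

Fix a finite subtree $T_0$ containing $\eps_0$ and the edges $s\eps_0$, $s\in\supp\mu$. We call $yT_0$ the \emph{shadow} of $y\in\Gamma$, and we set
$$
Y_\eps=\{y\in\Gamma:\ \eps\subseteq yT_0\}.
$$
Note that $gY_\eps=Y_{g\eps}$. The shadows of consecutive points of a path have an edge in common. This gives a separation property which will be used repeatedly: \emph{if a path avoids $Y_\eps$, then its shadows all lie in $T^+_\eps$ or all lie in $T^-_\eps$.}

Let $L$ be the union of the sets $A_\eps$ with $\eps\subseteq T_0$. It is finite and symmetric, and
\begin{equation}\label{bounded}
y^{-1}A_\eps y=A_{y^{-1}\eps}\subseteq L\qquad\forall y\in Y_\eps .
\end{equation}
Let $\kappa$ and $\zeta_l$ be as in Section \ref{prelim}, and let $C_0$ be the constant of Theorem \ref{passages}, which we take to be an integer. Let $R$ be larger than the diameter of the union of the shadows of the points of $\zeta_l$, for every $l\in L$. Finally, set
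$$
\pi_{z,x}(\eps)=\mathbb P_{z,x}(\text{the path visits }Y_\eps).
$$

\begin{lemma}\label{surgery}
There is a constant $c>0$ with the following property. Let $\eps_1,\eps_2,\eps_3$ be edges occurring in this order on a geodesic. Assume that $\eps_1$ and $\eps_2$ have the same pivot $v$, that $d(v,\eps_3)\geq R$ and that $v\in T^-_{\eps_3}$. If $zo,xo\in T^-_{\eps_1}$, then
$$
\pi_{z,x}(\eps_3)\leq(1-c)\,\pi_{z,x}(\eps_1).
$$
\end{lemma}

\begin{proof}
An \emph{$(\eps_2,\eps_3)$-excursion} of a path is a subpath which visits $Y_{\eps_3}$, has both endpoints in $Y_{\eps_2}$, and has no interior point in $Y_{\eps_2}$. No shadow contains both $v$ and $\eps_3$, so the visit to $Y_{\eps_3}$ is at an interior point. Hence the shadows of all interior points lie in $T^-_{\eps_2}$. Let $M(\gamma)$ be the number of these excursions in $\gamma$.

\emph{The number of excursions.} We claim that $\mathbb EM\leq C_0$ for every bridge. Put $U=T^-_{\eps_2}\cap T^-_{\eps_3}$. We have $\eps_3\cup T^+_{\eps_3}\subseteq T^-_{\eps_2}$ and $\eps_2\cup T^+_{\eps_2}\subseteq T^-_{\eps_3}$. By \eqref{pingpong}, every non-empty alternating product of non-trivial elements from $D_{\eps_2}$ and $D_{\eps_3}$ therefore maps $\eps_2$ and $\eps_3$ into $T^+_{\eps_2}\cup T^+_{\eps_3}$. It follows that $A_{\eps_2}$ and $A_{\eps_3}$ generate a free product $H=\langle A_{\eps_2}\rangle*\langle A_{\eps_3}\rangle$, and that no $H$-translate of $\eps_2$ or $\eps_3$ lies in $U$. Thus a point whose shadow lies in $U$ is not in $S=HY_{\eps_2}\cup HY_{\eps_3}$. The initial part of an excursion, up to its first visit to $Y_{\eps_3}$, has all its interior shadows in $U$. It is therefore an $S$-step from $Y_{\eps_2}$ to $Y_{\eps_3}$, and the claim follows from \eqref{bounded} and Theorem \ref{passages}.

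Since $A_{\eps_2}$ has two elements, we can choose $t\in A_{\eps_2}$ with $t\eps_2\neq\eps_1$. Then $\eps_1$, $\eps_2$ and $t\eps_2$ are distinct edges at $v$. Let $M'(\gamma)$ be the number of $(t\eps_2,t\eps_3)$-excursions. By translation, $\mathbb EM'\leq C_0$ for every bridge.

Let $\mathcal E$ be the set of paths from $z$ to $x$ that visit $Y_{\eps_1}$. Before the first and after the last such visit the shadows lie in $T^-_{\eps_1}$. Hence the excursions of both kinds lie in the part of the path from the first to the last visit. Conditionally on the rest of the path, this part is a bridge. So $\mathbb E(M+M'\mid\mathcal E)\leq2C_0$. With $n=4C_0$ and $\mathcal E'=\mathcal E\cap\{M+M'\leq n\}$ we get
$$
\mathbb P_{z,x}(\mathcal E')\geq\tfrac12\pi_{z,x}(\eps_1).
$$

\emph{Moving the excursions.} Let $\gamma\in\mathcal E'$. Its $(\eps_2,\eps_3)$-excursions have disjoint interiors. They contain all its visits to $Y_{\eps_3}$, because $zo,xo\in T^+_{\eps_2}$. For such an excursion $\sigma$, from $y$ to $y'$, put $l=y^{-1}ty$ and $l'=y'^{-1}t^{-1}y'$. These elements are in $L$ by \eqref{bounded}. Replace $\sigma$ by the concatenation of the three paths
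$$
y\zeta_l,\qquad t\sigma,\qquad ty'\zeta_{l'},
$$
which again goes from $y$ to $y'$. We refer to the first and the third as connectors. Let $\gamma^*$ be the result of doing this for all $(\eps_2,\eps_3)$-excursions. Then $\mu(\gamma^*)\geq\kappa^{2n}\mu(\gamma)$.

The shadows of the endpoints of a connector contain $v$. By the choice of $R$, the connectors therefore avoid both $Y_{\eps_3}$ and $Y_{t\eps_3}$. The path $t\sigma$ avoids $Y_{\eps_3}$, since its interior shadows lie in $T^-_{t\eps_2}$. Hence $\gamma^*$ avoids $Y_{\eps_3}$. It agrees with $\gamma$ up to the first visit to $Y_{\eps_1}$, so $\gamma^*\in\mathcal E$.

\emph{The multiplicity of $\gamma\mapsto\gamma^*$.} The interior shadows of a $(t\eps_2,t\eps_3)$-excursion do not contain $v$. Hence such an excursion of $\gamma^*$ has no endpoint of a connector in its interior. It is not contained in a connector either. So it is one of the paths $t\sigma$ or an excursion retained from $\gamma$, and $\gamma^*$ has at most $M(\gamma)+M'(\gamma)\leq n$ of them. If we know which of them are new, we can recover $\gamma$, because the connectors are determined by the endpoints of $t\sigma$. Thus the map $\gamma\mapsto\gamma^*$ is at most $2^n$-to-one.

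Every path from $z$ to $x$ which visits $Y_{\eps_3}$ is in $\mathcal E$. We conclude that
$$
\pi_{z,x}(\eps_1)-\pi_{z,x}(\eps_3)\geq2^{-n}\kappa^{2n}\,\mathbb P_{z,x}(\mathcal E')\geq2^{-n-1}\kappa^{2n}\,\pi_{z,x}(\eps_1).\qedhere
$$
\end{proof}

\begin{prop}\label{decay}
There are constants $C_2>0$ and $0<\theta<1$ such that
$$
\pi_{z,x}(\eps)\leq C_2\,\theta^{\,d(\eps,[zo,xo])}
$$
for all $z,x\in\Gamma$ and all edges $\eps$.
\end{prop}

\begin{proof}
We may assume that the distance is positive. Consider the geodesic which leaves $[zo,xo]$ and ends with $\eps$. By the separation property, $\pi_{z,x}$ is non-increasing along its edges. Every second edge $\eps'$ on it has $zo,xo\in T^-_{\eps'}$. Lemma \ref{surgery} applies to any two such edges at distance at least $R$ from each other, and the estimate follows by iteration.
\end{proof}

The next lemma shows that the probabilities $\pi_{z,x}(\eps)$ are visible in the Martin kernel. It is a coarse form of the reflection principle.

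\begin{lemma}\label{reflect}
Let $z,x\in\Gamma$, let $\eps$ be an edge and let $t\in A_\eps$.
\begin{itemize}
\item[a)] If $\eps\subseteq[zo,xo]$, then $G(tz,x)\geq\kappa\,G(z,x)$.
\item[b)] If $zo,xo\in T^-_\eps$, then $G(tz,x)\leq\kappa^{-1}\pi_{z,x}(\eps)\,G(z,x)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y\in Y_\eps$, let $F(y)$ be the total weight of the paths from $z$ to $y$ that meet $Y_\eps$ only at their last point. Then
\begin{align*}
\pi_{z,x}(\eps)G(z,x)&=\sum_{y\in Y_\eps}F(y)G(y,x),\\
G(tz,x)=G(z,t^{-1}x)&\geq\sum_{y\in Y_\eps}F(y)G(y,t^{-1}x)=\sum_{y\in Y_\eps}F(y)G(ty,x).
\end{align*}
By \eqref{bounded} and \eqref{harnack} we have $\kappa\leq G(ty,x)/G(y,x)\leq\kappa^{-1}$ for $y\in Y_\eps$. In case a) the separation property gives $\pi_{z,x}(\eps)=1$, and the statement follows. In case b) we have $t^{-1}xo\in T^+_\eps$ by \eqref{pingpong}. So every path from $z$ to $t^{-1}x$ visits $Y_\eps$, and the inequality in the second line is an equality.
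\end{proof}

Let $\partial T$ be the set of ends of $T$ and $\overline T$ the union of $\partial T$ and the set of vertices. Each edge $\eps$ divides $\overline T$ into two sets $\overline T{}^\pm_\eps$. In the topology generated by these sets $\overline T$ is a compact metrizable $\Gamma$-space.

\begin{thm}\label{tree}
Let $(\Gamma,\mu)$ be a random walk on a group of the form \eqref{split}. There is a $\Gamma$-equivariant Borel map $\Pi:\partial_M\Gamma\to\overline T$ and a constant $N$ with the following property. If $x_n\to\xi\in\partial_M\Gamma$ and $x_no\to\eta\in\overline T$, then either $\eta$ is an end and $\Pi(\xi)=\eta$, or $\eta$ and $\Pi(\xi)$ are vertices at distance at most $N$. The restriction of $\Pi$ to $\Pi^{-1}(\partial T)$ is a continuous surjection onto $\partial T$.
\end{thm}

\begin{proof}
For $\xi\in\partial_M\Gamma$, let $\Sigma(\xi)$ be the set of $\eta\in\overline T$ for which there is a sequence in $\Gamma$ with $x_n\to\xi$ and $x_no\to\eta$. These sets are non-empty, $\Sigma(g\xi)=g\Sigma(\xi)$, and $\{(\xi,\eta):\eta\in\Sigma(\xi)\}$ is closed.

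Choose an odd number $r$ with $\kappa^{-1}C_2\theta^r<\kappa$ and set $N=r+2$. We claim that any two points $\eta,\eta'\in\Sigma(\xi)$ are separated by fewer than $N$ edges. If not, the geodesic from $\eta$ to $\eta'$ contains a segment of length $r+1$ which starts at a pivot $zo$. Let $\eps$ be the last edge of the segment and let $t\in A_\eps$. Since $r+1$ is even, the segment also ends at a pivot, so $zo\in T^-_\eps$. Take sequences $x_n\to\xi$ and $x_n'\to\xi$ with $x_no\to\eta$ and $x_n'o\to\eta'$.

For large $n$ we have $\eps\subseteq[zo,x_n'o]$, and Lemma \ref{reflect} a) gives
$$
\frac{K(tz,\xi)}{K(z,\xi)}=\lim_{n\to\infty}\frac{G(tz,x_n')}{G(z,x_n')}\geq\kappa .
$$
On the other hand, for large $n$ the vertices $x_no$ and $zo$ are on the same side of the first edge of the segment. Then both are in $T^-_\eps$ and $d(\eps,[zo,x_no])=r$. Lemma \ref{reflect} b) and Proposition \ref{decay} give
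$$
\frac{K(tz,\xi)}{K(z,\xi)}=\lim_{n\to\infty}\frac{G(tz,x_n)}{G(z,x_n)}\leq\kappa^{-1}C_2\theta^r<\kappa .
$$
This contradiction proves the claim.

Hence $\Sigma(\xi)$ is either a single end or a set of vertices of diameter less than $N$. In the first case let $\Pi(\xi)$ be this end. In the second case all pairs in $\Sigma(\xi)$ that realize the diameter have the same midpoint. Let $\Pi(\xi)$ be this point if it is a vertex, and the pivot of the edge containing it otherwise. Then $\Pi$ is equivariant and has the stated property.

For each vertex $v$ the set $\{\xi:v\in\Sigma(\xi)\}$ is closed. So the set where the second case occurs is Borel, and $\Pi$ is Borel on it. On the complement $\Pi$ has closed graph and a compact target, so it is continuous there. Finally, every end is the limit of a sequence $x_no$, and a subsequence of $(x_n)$ converges to a point of $\partial_M\Gamma$. This gives the surjectivity.
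\end{proof}

\begin{cor}\label{nospine}
In the setting of Theorem \ref{tree} there is no invariant probability measure on $\overline T$ or on $\partial_M\Gamma$. In particular, there is no spine, and the KMS spectrum of $\alpha^\mu$ is $\{1\}$.
\end{cor}

\begin{proof}
Suppose that $m$ is an invariant probability measure on $\overline T$. Then $m_0=m(\overline T{}^-_\eps)$ does not depend on $\eps$. Pivots have degree at least $3$ and the other vertices have degree at least $2$. Hence $\overline T{}^-_\eps$ contains two disjoint sets of the same form, and $m_0=0$. But $\overline T=\overline T{}^-_\eps\cup\overline T{}^-_{\eps'}$ when $\eps\neq\eps'$ share a vertex which is not a pivot, a contradiction. The rest follows from Theorem \ref{tree} and the facts listed in Section \ref{prelim}.
\end{proof}

The class \eqref{split} is closed under direct products with arbitrary finitely generated groups, since the extra factor can be absorbed in $E$ and $\Gamma_0$. For instance, no random walk on a group of the form $\mathbb F_2\times\Lambda$ has a spine. When $E$ is finite, the fact that Martin limits determine ends goes back to \cite{PW1}. The condition $|D|\geq3$ cannot be dropped. The group $(\mathbb Z_2*\mathbb Z_2)\times\mathbb Z^2$ is virtually abelian, so its walks have trivial Poisson boundary and hence a spine, cf. Section 6 of \cite{CT}.

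\section{Graph products and right-angled Artin groups}\label{graph}

Consider a finite simple graph with non-empty vertex set $I$ in which no vertex is adjacent to all the others. Let $D_i$, $i\in I$, be finitely generated groups with at least three elements each. The graph product $\Gamma_I$ is the quotient of the free product of the $D_i$ by the relations $[D_i,D_j]=\{e\}$ for adjacent $i$ and $j$. In this section $(\Gamma,\mu)$ is a random walk on
\begin{equation}\label{gp}
\Gamma=\Gamma_I\times\Lambda,
\end{equation}
where $\Lambda$ is a finitely generated group. The factor $\Lambda$ accounts for the vertices that were excluded from the graph.

For $J\subseteq I$, let $\Gamma_J$ be the subgroup generated by the $D_j$, $j\in J$. Killing the other vertex groups defines a retraction $\Gamma_I\to\Gamma_J$. The conjugates of the subgroups $\Gamma_J$ are called parabolic, and the intersection of two parabolic subgroups is parabolic, cf. Section 3 of \cite{AM}. Let $\lk(i)$ be the set of neighbours of $i$. The presentation shows that
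$$
\Gamma=(\Gamma_{I\setminus\{i\}}\times\Lambda)*_{E_i}(E_i\times D_i),\qquad E_i=\Gamma_{\lk(i)}\times\Lambda .
$$
Since $\lk(i)\neq I\setminus\{i\}$, this is a splitting of the form \eqref{split}. Let $T_i$ be its tree, with base pivot $o_i$ and base edge $\eps_i$. Theorem \ref{tree} gives an equivariant Borel map
\begin{equation}\label{Pi}
\Pi=(\Pi_i)_{i\in I}:\ \partial_M\Gamma\to\prod_{i\in I}\overline T_i .
\end{equation}
Note that $\Lambda$ acts trivially on each $T_i$.

\begin{lemma}\label{stab}
\begin{itemize}
\item[a)] An element of $\Gamma$ which fixes an edge in every $T_i$ belongs to $\Lambda$.
\item[b)] If $\Lambda$ and all the $D_i$ are amenable, then so is the stabilizer of any tuple $(v_i)_{i\in I}$ of vertices $v_i\in T_i$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $g\in\Gamma_I\setminus\{e\}$, and let $J$ be a minimal set such that $g$ is conjugate into $\Gamma_J$. We may assume that $g\in\Gamma_J$. Pick $i\in J$. If $g$ fixed an edge of $T_i$, it would be conjugate into $\Gamma_{\lk(i)}$. Applying the retraction onto $\Gamma_J$, we would find that $g$ is conjugate into $\Gamma_{J\cap\lk(i)}$, contrary to the minimality of $J$.

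b) The stabilizer is the product of $\Lambda$ and a finite intersection of parabolic subgroups, so it is conjugate to $\Gamma_J\times\Lambda$ for some $J$. Thus $\Gamma_J$ fixes a vertex in every $T_i$. If $i\in J$, this vertex must be $o_i$, which is the only vertex fixed by $D_i$. Hence $J\subseteq\lk(i)\cup\{i\}$ for all $i\in J$, and $\Gamma_J=\prod_{j\in J}D_j$ is amenable.
\end{proof}

\begin{thm}\label{amenable}
Let $(\Gamma,\mu)$ be a random walk on a group of the form \eqref{gp}, and assume that $\Lambda$ and all the $D_i$ are amenable. Then the action of $\Gamma$ on $\partial_M\Gamma$ is topologically amenable. Consequently $C(\partial_M\Gamma)\rtimes\Gamma=C(\partial_M\Gamma)\rtimes_r\Gamma$, and this $C^*$-algebra is nuclear.
\end{thm}

\begin{proof}
We use Proposition 11 of \cite{O}. It says that the action of $\Gamma$ on a compact space $X$ is amenable if there is a countable $\Gamma$-set $\mathcal K$ with amenable stabilizers and Borel maps $m_n:X\to\Prob(\mathcal K)$ such that
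$$
\lim_{n\to\infty}\sup_{\xi\in X}\|gm_n(\xi)-m_n(g\xi)\|_1=0\qquad\forall g\in\Gamma .
$$
Let $\mathcal K$ be the product of the vertex sets of the trees $T_i$. Its stabilizers are amenable by Lemma \ref{stab}. For $\eta\in\overline T_i$, let $m_n^i(\eta)$ be the Dirac measure at $\eta$ if $\eta$ is a vertex. If $\eta$ is an end, let it be the uniform measure on the first $n$ vertices of the ray from $o_i$ to $\eta$. Then $\|gm^i_n(\eta)-m^i_n(g\eta)\|_1\leq2d(o_i,go_i)/n$. So the maps $m_n(\xi)=\bigotimes_im_n^i(\Pi_i(\xi))$ have the required property. For the last statement, see Theorem 4.3.4 of \cite{BO}.
\end{proof}

We turn to the conformal measures. Let $(X_n)$ be the random walk started at $e$. By Corollary \ref{nospine}, $\Gamma$ has no finite orbit in $\overline T_i$, so its action on $T_i$ is non-elementary. By Theorem 1.1 of \cite{MT}, $X_no_i$ converges almost surely to an end. The law $\lambda_i$ of this end is non-atomic, and it is the only $\mu$-stationary probability measure on $\partial T_i$. Let $\lambda$ be the joint law of these ends on $\mathcal B=\prod_{i\in I}\partial T_i$.

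The following identification is of a standard kind; compare \cite{NS} for cube complexes. We include the proof because we need it in this form.

\begin{lemma}\label{poisson}
If $\Lambda$ has subexponential growth, then $(\mathcal B,\lambda)$ is the Poisson boundary of $(\Gamma,\mu)$.
\end{lemma}

\begin{proof}
Let $\check\lambda$ be the corresponding measure for $\check\mu$. By Kaimanovich's strip criterion, Theorem 6.5 of \cite{K}, it suffices to assign to $\check\lambda\otimes\lambda$-almost every pair $(\check\eta,\eta)$, measurably and equivariantly, a non-empty subset of $\Gamma$ whose intersections with the balls of a word metric grow subexponentially.

We use the word length $|\cdot|$ given by the union of finite generating sets for $\Gamma_I$ and $\Lambda$. Almost surely $\check\eta_i\neq\eta_i$ for all $i$, so these two ends are joined by a line $\ell_i\subseteq T_i$. Let $S_r$ be the set of $g\in\Gamma$ for which there are elements $k_i$ with $|k_i|\leq r$ and $gk_i\eps_i\subseteq\ell_i$ for all $i$. It depends equivariantly on $(\check\eta,\eta)$ and contains $e$ when $r$ is large. We take the least $r$ for which it is non-empty.

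Consider the elements $g\in S_r$ with $|g|\leq n$. The number of possible tuples $(k_i)$ is bounded independently of $n$, and there are $O(n)$ possibilities for each edge $gk_i\eps_i$. By Lemma \ref{stab} a) these data determine the coset $g\Lambda$. So the number of such $g$ is $O(n^{|I|})$ times the size of the ball of radius $n$ in $\Lambda$.
\end{proof}

\begin{prop}\label{unique}
If $\Lambda$ has subexponential growth, then the harmonic measure $\nu$ is the only $K$-conformal measure on $\partial_M\Gamma$, and the stabilizer of $\nu$-almost every point is $\Lambda$.
\end{prop}

\begin{proof}
Let $m$ be $K$-conformal. Its image $\Pi_*m$ under \eqref{Pi} is stationary. The marginals of $\Pi_*m$ have no atoms, because the atoms of largest mass of a stationary measure form a finite invariant set. So the $i$'th marginal is concentrated on $\partial T_i$ and equals $\lambda_i$. By the martingale convergence theorem, the measures $X_n\Pi_*m$ converge almost surely to a random measure with mean $\Pi_*m$. By the same theorem, $X_n\lambda_i$ converges to the Dirac measure at $\lim_nX_no_i$. A probability measure whose marginals are Dirac measures is a Dirac measure. It follows that $\Pi_*m=\lambda$.

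Let $m=\int_{\mathcal B}m_\eta\,\mathrm d\lambda(\eta)$ be the disintegration of $m$ over $\Pi$. Since $m$ is $K$-conformal, for $\lambda$-almost every $\eta$ we have
$$
k_\eta(g):=\frac{\mathrm d(g\lambda)}{\mathrm d\lambda}(\eta)=\int_{\partial_M\Gamma}K(g,\xi)\,\mathrm dm_\eta(\xi)\qquad\forall g\in\Gamma .
$$
By Lemma \ref{poisson} the $\Gamma$-space $(\mathcal B,\lambda)$ is isomorphic to $(\partial_M\Gamma,\nu)$. Hence $k_\eta$ is almost surely a minimal harmonic function, that is, an extreme point of the compact convex set of positive harmonic functions with value $1$ at $e$. The map $\xi\mapsto K(\cdot,\xi)$ embeds $\partial_M\Gamma$ in this set. Therefore $m_\eta$ is the Dirac measure at the unique point $\xi$ with $K(\cdot,\xi)=k_\eta$. This description does not involve $m$, so $m=\nu$.

It also shows that $K(\cdot,\xi)=k_{\Pi(\xi)}$ for $\nu$-almost every $\xi$, so $\Pi$ is injective on an invariant Borel set of full measure. It remains to see that $\lambda$-almost every point of $\mathcal B$ has stabilizer $\Lambda$. Let $g\notin\Lambda$. By Lemma \ref{stab} a) there is an $i$ such that $g$ fixes no edge of $T_i$. An automorphism fixing three ends fixes the tripod they span, so $g$ fixes at most two ends of $T_i$. As $\lambda_i$ is non-atomic, the fixed point set of $g$ is a $\lambda$-null set.
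\end{proof}

\begin{thm}\label{kms}
Let $(\Gamma,\mu)$ be a random walk on a group of the form \eqref{gp}, and assume that $\Lambda$ has subexponential growth. The flow $\alpha^\mu$ on $C(\partial_M\Gamma)\rtimes_r\Gamma$ has a $\beta$-KMS state only for $\beta=1$. The formula
\begin{equation}\label{states}
\omega_\tau(fU_g)=\begin{cases}\tau(U_g)\displaystyle\int_{\partial_M\Gamma}f\,\mathrm d\nu,&g\in\Lambda,\\[2mm] 0,&g\notin\Lambda,\end{cases}
\end{equation}
defines an affine homeomorphism $\tau\mapsto\omega_\tau$ from the tracial states of $C^*(\Lambda)$ onto the $1$-KMS states. In particular, the KMS state is unique when $\Lambda$ is trivial.
\end{thm}

\begin{proof}
The first statement is contained in Corollary \ref{nospine}. By Theorem 1.3 of \cite{N} and the remark following it, the $1$-KMS states on the full crossed product correspond bijectively to the pairs consisting of a $K$-conformal measure and a measurable field of states $\tau_\xi$ on the group $C^*$-algebras of the stabilizers such that
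$$
\tau_{h\xi}(U_{hgh^{-1}})=\tau_\xi(U_g)
$$
for almost all $\xi$, all $h\in\Gamma$ and all $g$ fixing $\xi$. By Proposition \ref{unique} the measure is $\nu$ and the stabilizers are $\Lambda$ almost everywhere. For $h\in\Lambda$ the condition says that $\tau_\xi$ is a trace. For $h\in\Gamma_I$ it says that $\tau_{h\xi}=\tau_\xi$. Since $\nu$ is ergodic, the admissible fields are the constant fields of traces. The corresponding states are given by \eqref{states}.

These states factor through the reduced crossed product. Indeed, $\Lambda$ is amenable, so $\omega_\tau$ defines a state on $C(\partial_M\Gamma)\rtimes\Lambda=C(\partial_M\Gamma)\rtimes_r\Lambda$. Its composition with the canonical conditional expectation from $C(\partial_M\Gamma)\rtimes_r\Gamma$ satisfies \eqref{states}. Conversely, every KMS state of the reduced crossed product pulls back to one of the full crossed product. So $\tau\mapsto\omega_\tau$ is a continuous affine bijection between compact sets.
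\end{proof}

\begin{cor}\label{raag}
Let $\Gamma$ be a finitely generated non-abelian right-angled Artin group with centre $\mathbb Z^d$, and let $\mu$ be any finitely supported probability measure whose support generates $\Gamma$ as a semigroup. Then $\Gamma$ acts amenably on $\partial_M\Gamma$, and $C(\partial_M\Gamma)\rtimes_r\Gamma$ is nuclear. The KMS spectrum of $\alpha^\mu$ is $\{1\}$, and the simplex of $1$-KMS states is affinely homeomorphic to the simplex of Borel probability measures on $\mathbb T^d$.
\end{cor}

\begin{proof}
The centre is generated by the vertices of the defining graph that are adjacent to all the others. The remaining vertices span a non-empty graph with no such vertex. Hence $\Gamma$ has the form \eqref{gp} with $D_i=\mathbb Z$ and $\Lambda=\mathbb Z^d$, and Theorems \ref{amenable} and \ref{kms} apply.
\end{proof}

In Theorem \ref{kms} the vertex groups need not be amenable, and nothing is assumed about their own Martin boundaries. It covers, for example, every finite direct product of groups of the form $D*D'$ with $D$ and $D'$ finitely generated and of order at least three. This contrasts with Section 8 of \cite{CT}, where direct products of lamplighter groups carry walks with arbitrarily many ergodic $K$-conformal measures.

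\section{Examples with and without a spine}\label{examples}

Northshield showed in \cite{No} that the Martin boundary of a symmetric random walk on an amenable group has a fixed point. For finitely supported $\mu$ such a point is a spine, because its Martin kernel is a positive harmonic character and $\mu$ is symmetric. Christensen and Thomsen remarked that in the examples known to them there was a spine exactly when the group was amenable. We give an example against each of the two implications.

The first is the wreath product $\mathbb Z_2\wr\mathbb F_2=E\rtimes\mathbb F_2$, where $E=\bigoplus_{\mathbb F_2}\mathbb Z_2$. It is the amalgamated free product $(E\rtimes\mathbb Z)*_E(E\rtimes\mathbb Z)$, so it shows that the direct product in \eqref{split} cannot be replaced by a semi-direct one.

\begin{prop}\label{ex1}
Let $\mu=\mu_0*\mu_1*\mu_0$, where $\mu_0$ is the uniform measure on the copy of $\mathbb Z_2$ at $e$ and $\mu_1$ is the simple random walk on $\mathbb F_2$. The Martin boundary of $(\mathbb Z_2\wr\mathbb F_2,\mu)$ has a spine.
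\end{prop}

\begin{proof}
Let $B_r$ and $S_r$ be the ball and the sphere of radius $r$ in $\mathbb F_2$, and set $x_r=(1_{S_r},e)$ for $r\geq2$. Let $g=(\eta,y)$, where $\eta$ is supported in $B_{r-1}$. The walk randomizes the lamps it visits and leaves the others unchanged. A nearest neighbour path in $\mathbb F_2$ which visits $e$ and all of $S_r$ visits all of $B_r$. Hence
$$
G(g,x_r)=\sum_\gamma4^{-\operatorname{length}(\gamma)}\,2^{-\#\operatorname{range}(\gamma)},
$$
where the sum is over the nearest neighbour paths in $\mathbb F_2$ from $y$ to $e$ whose range contains $B_r$. This does not depend on $\eta$, and by the symmetry of the tree it depends only on the length of $y$. Since $G(\cdot,x_r)$ is harmonic away from $x_r$, we get a radial function of $y$ which is $\mu_1$-harmonic on $B_{r-2}$. Such a function is constant on $B_{r-1}$. Thus for each $g$ we have $K(g,x_r)=1$ for all large $r$.
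\end{proof}

The second example is the ordinary lamplighter group $\mathbb Z_2\wr\mathbb Z$. Let $\sigma$ be the switch of the lamp at $0$ and $s$ the generator of $\mathbb Z$.

\begin{prop}\label{ex2}
Let $\mu=\frac23\delta_\sigma+\frac3{10}\delta_s+\frac1{30}\delta_{s^{-1}}$. The Martin boundary of $(\mathbb Z_2\wr\mathbb Z,\mu)$ has no spine, and the KMS spectrum of $\alpha^\mu$ is $\{0,1\}$.
\end{prop}

\begin{proof}
A path from $e$ to $x=(\eta,k)$ consists of a nearest neighbour path $\gamma$ in $\mathbb Z$ from $0$ to $k$, together with a number of switches at each of its points. Let $\ell_j$ be the number of visits of $\gamma$ to $j$. The total weight of the switches at $j$ that produce the state $\eta_j$ is $3^{\ell_j}(1+(-1)^{\eta_j}5^{-\ell_j})/2$. Let $P(\gamma)$ be the weight of $\gamma$ for the walk on $\mathbb Z$ with step probabilities $9/10$ and $1/10$, and put
$$
q(\gamma)=3P(\gamma)\prod_{j\neq0}\frac{1+(-1)^{\eta_j}5^{-\ell_j}}2 .
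$$
Since $x$ and $\sigma x$ differ only in the lamp at $0$,
\begin{align*}
G(e,\sigma x)+G(e,x)&=\sum_\gamma q(\gamma),\\
|G(e,\sigma x)-G(e,x)|&=\sum_\gamma q(\gamma)5^{-\ell_0}.
\end{align*}

Cut $\gamma$ into excursions from $0$ and a final segment. Let $\gamma^\circ$ be obtained by deleting all the excursions except the first one with the largest maximum and the first one with the smallest minimum. Then $\gamma^\circ$ has the same range as $\gamma$ and visits $0$ at most three times, and $\gamma$ arises from it by inserting a closed path at each of these visits. The insertions change the factor at $j$ in $q$ only if an inserted path visits $j$, and then they multiply it by at most $5/4$. The sum of $P(\gamma')(5/4)^{\operatorname{length}(\gamma')}$ over all closed paths $\gamma'$ at $0$ is
$$
\sum_{n=0}^\infty\binom{2n}n\Bigl(\frac9{64}\Bigr)^n=\frac4{\sqrt7}<2 .
$$
Therefore
$$
\sum_\gamma q(\gamma)\leq8\sum_{\gamma:\ \ell_0\leq3}q(\gamma)\leq1000\sum_\gamma q(\gamma)5^{-\ell_0}.
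$$
As $K(\sigma,x)=G(e,\sigma x)/G(e,x)$, it follows that $|K(\sigma,x)-1|\geq10^{-3}$ for every $x$. So there is no spine. The group is amenable, so there is an invariant probability measure on its Martin boundary, and the KMS spectrum is $\{0,1\}$.
\end{proof}

Thus each of the three sets $\mathbb R$, $\{0,1\}$ and $\{1\}$ allowed by \cite{CT} occurs as the KMS spectrum of a finitely supported random walk.

\end{document}
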